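\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fP}{\mathfrak P}
\newcommand{\bY}{\mathbf Y}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
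\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\inv}{\operatorname{inv}}

\begin{document}

\title{Instanton Sums on Grassmannians and the $(0,2)$ Triality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the triality conjectured by Gadde, Gukov and Putrov at the level of the genus $0$ correlation functions of the half-twisted $(0,2)$ models on Grassmannians, for all ranks and all instanton numbers. These correlation functions are sums of theta functions over rational curves in three different Grassmannians. We show that the three sums are the same conformal block and determine when it vanishes. The proof rests on a residue theorem for the stack of coherent sheaves on an orbicurve.
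\end{abstract}

\maketitle

\section{Introduction}

The cohomology of a sheaf of chiral differential operators (CDO) on a variety $X$ is the perturbative approximation to the chiral algebra of a $(0,2)$ $\sigma$-model, \cite{W2}. Rational curves in $X$ correct it, sometimes drastically. For $X=\PP^1$, Arakawa and Malikov \cite{AM} modeled the correction by a deformed differential and found that nothing survives, as Witten had predicted. If fermions are added, a nonzero algebra may survive, and there is a remarkable conjecture about it.

Let $n_1,n_2,n_3$ be positive integers, $N=n_1+n_2+n_3$, $N_i=N-n_i$, the indices taken modulo 3. Let $X_i=\Gr(n_{i+1},N_i)$, with tautological subbundle $\cS$ and quotient bundle $\cQ$, and put
\[
\cE_i=\Hom(\cS,\CC^{N_{i+1}})\oplus\Hom(\CC^{N_{i-1}},\cQ)\oplus(\det\cS)^{\oplus2}.
\]
Then $ch_2(\cE_i)=ch_2(TX_i)$, so the obstruction to a CDO on $X_i$ with fermions in $\cE_i$ vanishes, \cite{GMS}. Gadde, Gukov and Putrov \cite{GGP1,GGP2} conjectured that the three models $(X_i,\cE_i)$ are nonperturbatively equivalent, and that the common chiral algebra is an integrable module over the affine Lie algebras of $sl_{N_1}$, $sl_{N_2}$, $sl_{N_3}$ at the levels $n_1,n_2,n_3$. This is the $(0,2)$ \emph{triality}. It is false perturbatively: Guo, Jia and Sharpe \cite{GJS} computed examples and found that the sheaf cohomology groups differ, while their integrable parts agree. The other evidence known to us consists of the matching of anomalies and of elliptic genera, \cite{GGP1}. The latter is an identity of the kind found by Kajihara and Noumi \cite{KN} and Rosengren \cite{R}; see \cite{OY,L} for the relation of such identities to wall-crossing. These tests count states and say nothing about how the states multiply.

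In this paper we prove the triality for correlation functions on the sphere. A correlation function of primary fields in the $i$-th model is a finite sum over the rational curves in $X_i$ that meet prescribed Schubert cells. In terms of three parabolic bundles $F_1,F_2,F_3$ on $\PP^1$, of ranks $N_1,N_2,N_3$, it is
\begin{equation}\label{intro-sum}
Z_i=\sum_{S\subset F_i}\frac{\theta(S,F_{i+1})\,\theta(F_{i-1},F_i/S)}{\theta(S,F_i/S)},
\end{equation}
where $\theta$ is the determinant of the complex $\RHom$. The three sums run over unrelated sets, in general of different sizes, and each summand has poles. Our main result, Theorem~\ref{main}, says that the sums are regular and that
\[
Z_1=Z_2=Z_3 .
\]
Thus they define a single conformal block at the predicted levels. We compute this block on decomposable bundles, and deduce that it is nonzero exactly when three Gromov--Witten numbers are nonzero. When a level is negative, all correlation functions vanish (Proposition~\ref{vanishing}); this is the counterpart of the vanishing found in \cite{AM}.

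The theorem follows from a residue formula, Theorem~\ref{residue}, valid on any orbicurve, which trades a sum over subsheaves of one bundle for a sum over quotients of another. Its proof is suggested by the passage between the phases of a gauge theory \cite{W1,GGP2} and by the use of residues in \cite{BW}. We put the two finite sets inside one derived scheme, construct a holomorphic volume form on it, and move the level set of a moment map from one set to the other. Theta functions attached to the points of a finite Quot scheme, and their orthogonality, are due to Belkale \cite{B1,B2} and Marian and Oprea \cite{MO}; the parabolic case is in \cite{Ou}. We use their orthogonality argument in the proof of Theorem~\ref{main}(ii).

Our result stops short of an isomorphism of vertex algebras. We take the instanton sum (\ref{intro-sum}) as the definition of a correlation function, for the reasons given in sect.~\ref{dictionary}. We do not construct a deformed differential on the cohomology of the CDO, and we do not prove that the sums satisfy the sewing axioms.

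\section{Instanton sums}

\subsection{Orbicurves and theta functions}
Let $C$ be a smooth projective curve over $\CC$ and $z_1,\dots,z_m\in C$ distinct points. Let $\pi:\cC\to C$ be the stack of $\ell$-th roots of these points, so that $\pi^{-1}(z_a)=\ell p_a$. Near $p_a$ a vector bundle $E$ is a sum of line bundles $\cO(xp_a)$, $0\leq x<\ell$. The multiset of the $x$'s is the \emph{type} of $E$ at $p_a$. To give $E$ is to give the bundle $\pi_*E$ and a flag in each of its fibers over the $z_a$, the shape of the flag being prescribed by the type.

For coherent sheaves on $\cC$ we have $\Ext^2=0$ and Serre duality
\[
\RHom(E,\tau E')=\RHom(E',E)^*[-1],\qquad \tau E'=E'\otimes\omega_{\cC}.
\]
By the \emph{class} of a sheaf we mean its image in the Grothendieck group modulo the kernel of the Euler form $\chi$. The class of a vector bundle amounts to its rank, its types, and the degree of its direct image. A \emph{bundle class} is the class of a nonzero vector bundle. The stack $\Coh_s$ of sheaves of class $s$ is smooth of dimension $-\chi(s,s)$; let $\Bun_s$ be the open substack of vector bundles.

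For two families $E,E'$ over a base $B$, let $\RHom(E,E')$ be the resulting perfect complex on $B$, and set
\[
\lambda(E,E')=\det\RHom(E,E')^{-1}.
\]
Tensor products of such lines will be written as products. If $E,E'$ are flat families of sheaves and $\chi(E,E')=0$, then the complex is locally a square matrix placed in degrees $0,1$. Its determinant is a section $\theta(E,E')$ of $\lambda(E,E')$, which vanishes exactly where $\Hom(E,E')\neq0$. The line $\lambda$ is multiplicative in exact sequences, and so is $\theta$ when it is defined for all the terms. Serre duality gives
\begin{equation}\label{serre}
\lambda(E,\tau E')=\lambda(E',E),\qquad\theta(E,\tau E')=\theta(E',E).
\end{equation}
These identifications involve signs that depend only on the ranks of the complexes. We do not display them.

\begin{lem}\label{dense}
Let $s$ be a bundle class. Then $\Bun_s$ is dense in $\Coh_s$. If $C=\PP^1$, then $\Bun_s$ is irreducible and all regular functions on it are constant.
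\end{lem}

{\em Proof.} Consider the sheaves whose torsion subsheaf $T\neq0$ has a given class, and let $E$ be the quotient by $T$. They form a locus of codimension $-\chi(T,E)=\dim\Hom(E,\tau T)$. Suppose that this number is $0$. Then $\chi(E,\tau U)=0$ for each simple constituent $U$ of $T$. Writing $[T:U]$ for the multiplicity, we get
\[
0\leq\chi(s,\tau U)=\chi(T,\tau U)=[T:\tau U]-[T:U].
\]
So $\tau U$ is also a constituent, and hence so is every simple sheaf supported at the same point. The sum of the numbers $\chi(E,\tau U)$ over these simple sheaves is $\rk E>0$, a contradiction.

If $C=\PP^1$, then $\Bun_s$ is fibered in products of flag varieties over the stack of bundles on $\PP^1$ of given rank and degree. That stack has a dense open point. $\Box$

\subsection{Determinant lines in genus 0}
Until the end of Section~2 we take $C=\PP^1$. Then the derived category of $\cC$ has a full exceptional collection $\{U_j\}$, \cite{GL}. For a class $t=\sum t_j[U_j]$ and a family $E$, define
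\[
\lambda(t,E)=\prod_j\lambda(U_j,E)^{t_j},\qquad\lambda(E,t)=\prod_j\lambda(E,U_j)^{t_j}.
\]

\begin{lem}\label{anomaly}
If $E,E'$ are families of classes $t,t'$, then $\lambda(E,E')\simeq\lambda(t,E')\lambda(E,t')$. Furthermore, $\lambda(E,\tau t')\simeq\lambda(t',E)$.
\end{lem}

{\em Proof.} A family $E$ is, functorially, an iterated extension of the complexes $U_j\boxtimes W_j(E)$, where $W_j(E)$ is a perfect complex of rank $t_j$ on the base. Hence $\RHom(E,E')$ is an iterated extension of the complexes $W_j(E)^*\otimes W_k(E')\otimes\RHom(U_j,U_k)$. The first assertion now follows from the formula
\[
\det(W^*\otimes W')=(\det W)^{-\rk W'}(\det W')^{\rk W}.
\]
For the second, apply the first to the constant families $\tau U_j$ and use (\ref{serre}). $\Box$

\subsection{The three sums}\label{sums}
Fix bundle classes $s_1,s_2,s_3$ of ranks $n_1,n_2,n_3$ such that
\begin{equation}\label{balance}
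\chi(s_1,s_2)=\chi(s_2,s_3)=\chi(s_1,s_3)=0.
\end{equation}
Define $s_i$ for all $i\in\ZZ$ by $s_{i+3}=\tau s_i$. By Serre duality, $\chi(s_i,s_{i+1})=\chi(s_i,s_{i+2})=0$ for all $i$, so the index can be shifted freely. The class $f_i=s_{i+1}+s_{i+2}$ has rank $N_i$. Put
\[
\fF=\Bun_{f_1}\times\Bun_{f_2}\times\Bun_{f_3},\qquad
\Theta=\lambda(s_1,F_1)\,\lambda(s_2,F_2)\,\lambda(s_3,F_3).
\]
Here $F_1,F_2,F_3$ are the universal bundles, and we set $F_{i+3}=\tau F_i$. Up to isomorphism, $\lambda(s_i,F_i)$ depends only on $i$ modulo 3.

Let $\fP_i$ be the stack that classifies a point of $\fF$ together with a subsheaf $S\subset F_i$ of class $s_{i+1}$, and let $Q=F_i/S$. Since $\Ext^2=0$, the extensions of $Q$ by $S$ form a vector bundle stack over $\Coh_{s_{i+1}}\times\Coh_{s_{i+2}}$. By Lemma~\ref{dense}, $\fP_i$ is smooth and irreducible. An invertible function on $\fP_i$ is constant: over the locus where $S$ and $Q$ are bundles it is constant along the spaces of extensions, and Lemma~\ref{dense} applies.

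The map $\fP_i\to\fF$ is a relative Quot scheme, so it is proper, \cite{OS}. Its tangent complex $\RHom(S,Q)$ has rank $0$. By generic smoothness, a general $F_i$ has finitely many subsheaves of class $s_{i+1}$, and $\theta(S,Q)\neq0$ for each of them. Let $M_i$ be their number. The map is \'etale exactly where $\theta(S,Q)\neq0$; therefore
\begin{equation}\label{Mi}
M_i>0\iff\theta\text{ is not identically $0$ on }\Bun_{s_{i+1}}\times\Bun_{s_{i+2}}.
\end{equation}

The summand of (\ref{intro-sum}) is a rational section of the line bundle
\[
T_i=\lambda(S,F_{i+1})\,\lambda(F_{i-1},Q)\,\lambda(S,Q)^{-1}
\]
on $\fP_i$. By Lemma~\ref{anomaly},
\[
T_i\simeq\lambda(s_{i+1},F_{i+1})\,\lambda(F_{i-1},\tau s_{i-1})\,\lambda(S,\tau s_i)\,\lambda(s_i,Q).
\]
The last two factors combine into $\lambda(s_i,F_i)$, so $T_i$ is isomorphic to the pull-back of $\Theta$. This is the cancellation of anomalies. The isomorphism is unique up to a scalar, and it turns (\ref{intro-sum}) into a rational section $Z_i$ of $\Theta$ on $\fF$.

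We fix the three scalars by one rule. Consider the map
\[
\varsigma:\Bun_{s_1}\times\Bun_{s_2}\times\Bun_{s_3}\to\fF,\qquad F_i=S_{i+1}\oplus S_{i+2},\quad S_{i+3}=\tau S_i.
\]
It lifts to $\fP_i$ by setting $S=S_{i+1}$. By (\ref{serre}), the pull-back of $T_i$ is, for each $i$, the line bundle $\lambda(S_1,S_2)\lambda(S_2,S_3)\lambda(S_1,S_3)$. Identify $\varsigma^*\Theta$ with this line bundle once and for all, and require each isomorphism $T_i\simeq\Theta$ to induce this identification.

\begin{thm}\label{main}
Let $s_1,s_2,s_3$ be bundle classes that satisfy (\ref{balance}).

(i) Each $Z_i$ is a regular section of $\Theta$.

(ii) $\varsigma^*Z_i=\theta(S_1,S_2)\,\theta(S_2,S_3)\,\theta(S_1,S_3)$.

(iii) $Z_1=Z_2=Z_3$.
\end{thm}

Denote the common value by $Z$.

\begin{cor}\label{nonzero}
(i) $Z\neq0$ if and only if $M_1M_2M_3\neq0$.

(ii) Let $m=2$, and let $I_1,I_2,I_3\subset\ZZ/\ell$ be disjoint and nonempty. If $s_i$ is the class of $\bigoplus_{x\in I_i}\cO(xp_1-xp_2)$, then (\ref{balance}) holds and $Z\neq0$.
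\end{cor}

{\em Proof of Corollary~\ref{nonzero}.} If $M_i=0$, then $Z=Z_i$ is an empty sum. If all $M_i>0$, then by (\ref{Mi}) and (\ref{serre}) the three factors in Theorem~\ref{main}(ii) are nonzero sections on an irreducible stack, so $Z\neq0$. For (ii), note that $\pi_*\cO(xp_1-xp_2)=\cO(-1)$ if $\ell\nmid x$. Hence $\RHom(S_i,S_j)=0$ for the indicated bundles $S_i$ and $i\neq j$. $\Box$

\bigskip

{\em Proof of Theorem~\ref{main}.}

{\em Assertion (i).} Take a smooth chart $B\to\fF$ and let $B'=B\times_\fF\fP_i$. Then $B'\to B$ is a proper map of smooth varieties of the same dimension. Its relative canonical bundle is $\lambda(S,Q)$, and its Jacobian is $\theta(S,Q)$. The numerator in (\ref{intro-sum}) is thus a regular section of $K_{B'/B}\otimes\Theta$, and $Z_i$ is its trace. The trace of a regular form of top degree under a proper map is regular.

{\em Assertion (ii).} If $M_i=0$, then both sides vanish by (\ref{Mi}). Let $M_i>0$. Take a general $F_i$, one of its subsheaves $S$ of class $s_{i+1}$, any $S_i\in\Bun_{s_i}$ and any $F_{i+1}$, and put $F_{i-1}=S_i\oplus S$. If $S'\neq S$ is another subsheaf of the same class, then $S\not\subset S'$. So $\Hom(S,F_i/S')\neq0$, and $\theta(F_{i-1},F_i/S')=0$. Only one term of the sum remains, and it gives
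\begin{equation}\label{one-term}
Z_i=\theta(S,F_{i+1})\,\theta(S_i,F_i/S).
\end{equation}
Both sides are regular on the irreducible stack of all $(S_i,\,S\subset F_i,\,F_{i+1})$, and we have checked the equality on a dense open subset. It therefore holds everywhere. Now put $S=S_{i+1}$, $F_i=S_{i+1}\oplus S_{i+2}$, $F_{i+1}=S_{i+2}\oplus\tau S_i$, and use (\ref{serre}).

{\em Assertion (iii).} We use Theorem~\ref{residue}, which is proved in Section~3. Let $s=s_{i+1}$, and let $S$ now denote the universal sheaf on $\Coh_s$. On $\fF\times\Coh_s$ consider the line bundles
\[
\cL=\lambda(S,F_i)\,\lambda(F_{i-1},S)\,\lambda(S,S)^{-1},\qquad
T=\lambda(S,F_{i+1})\,\lambda(F_{i-1},F_i)\,\cL^{-1}.
\]
Expand $T$ by Lemma~\ref{anomaly}. The factors that involve $S$ are
\[
\lambda(S,f_{i+1}-f_i+s)\,\lambda(s-f_{i-1},S)=\lambda(S,\tau s_i)\,\lambda(s_i,S)^{-1}\simeq\cO.
\]
The remaining factors are $\lambda(s_{i+1},F_{i+1})\lambda(s_i,F_i)\lambda(F_{i-1},s_{i+2})\simeq\Theta$. Choose an isomorphism $T\simeq\Theta$.

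The stack $\fP_i$ maps to $\fF\times\Coh_s$ by means of the subsheaf $S\subset F_i$, and $T$ pulls back to $T_i$. The stack $\fP_{i-1}$, which classifies subsheaves $R\subset F_{i-1}$ of class $s_i$, maps there by $S=F_{i-1}/R$. By (\ref{serre}) we have $\theta(S,F_{i+1})=\theta(F_{i-2},S)$, and $T$ pulls back to $T_{i-1}$. The resulting isomorphisms of $T_i$ and $T_{i-1}$ with $\Theta$ differ from the ones fixed above by nonzero constants.

Take a general point of $\fF$. Then $F'=F_{i-1}$, $F=F_i$ and $s$ satisfy the assumptions of Theorem~\ref{residue}. By means of $T\simeq\Theta$ we can regard $\sigma=\theta(S,F_{i+1})$ as a section of $\cL$ on $\Coh_s$, with values in the fixed line $\Theta\,\lambda(F_{i-1},F_i)^{-1}$. The left hand side of (\ref{res}) is then the sum that defines $Z_i$, and the right hand side is, up to sign, the sum that defines $Z_{i-1}$. Since $\fF$ is irreducible, the same sign works on a dense subset. Hence $Z_{i-1}=c_iZ_i$ for a constant $c_i\neq0$.

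If the product in (ii) is nonzero, then (ii) forces $c_i=1$. If it is zero, then some $M_j=0$ by (\ref{Mi}). In that case $Z_j=0$, and so all three sums vanish. $\Box$

\bigskip

The definition of $Z_1$, up to a scalar, does not require $s_1$ to be a bundle class. This allows the level $n_1$ to be negative.

\begin{prop}\label{vanishing}
Let $s_1,s_2,s_3$ satisfy (\ref{balance}). Suppose that $s_2,s_3$ are bundle classes, that each of $f_2,f_3$ is a bundle class or $0$, and that $\rk s_1<0$. Then $Z_1=0$.
\end{prop}

{\em Proof.} Argue as in the proof of (iii) with $i=1$. The rank of $F_0$ is $n_1+n_2<n_2$. So $F_0$ has no quotient of class $s_2$, and the right hand side of (\ref{res}) is an empty sum. $\Box$

\subsection{The sums as correlation functions}\label{dictionary}
This section explains the definition (\ref{intro-sum}). It is not used in the proofs.

Consider the model $(X_1,\cE_1)$. By the level-rank duality \cite{NT}, the primary states of the fermions in $\Hom(\cS,\CC^{N_2})$ are labeled by the dominant weights of $gl_{n_2}$ of level at most $N_2$. After the shift by $\rho$, such a weight is a set $I_2$ of $n_2$ integers contained in an interval of $N$ integers. The fermions in $\Hom(\CC^{N_3},\cQ)$ similarly give a set $I_3$ of $n_3$ integers. The pair defines a homogeneous bundle on $X_1$. By Bott's theorem, this bundle has cohomology if and only if $I_2$ and $I_3$ are disjoint, and the resulting $sl_{N_1}$-module has level at most $n_1$ if and only if $I_2\cup I_3$ is contained in an interval of $N$ integers. Call the remaining $n_1$ integers of this interval $I_1$.

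Thus an integrable primary field gives a \emph{word} of length $N$ with $n_i$ letters $i$, a description in which the three models enter symmetrically. The position of the interval and the charge of the fermions in $\det\cS$ rotate the highest weights by automorphisms of the affine Dynkin diagrams. They are accounted for by the degrees of the bundles.

Given words $w_1,\dots,w_m$, let $\ell=2N+2$, and let the type of $s_i$ at $p_a$ consist of the numbers $2k$ such that the $k$-th letter of $w_a$ is $i$. If $d_i=\deg\pi_*s_i$, then
\begin{equation}\label{chi}
\chi(s_i,s_j)=n_in_j+n_id_j-n_jd_i-\sum_a\inv_{ij}(w_a),
\end{equation}
where $\inv_{ij}(w)$ counts the pairs of letters in which $j$ precedes $i$. Conditions (\ref{balance}) are the conservation laws for the charges.

Each $F_i$ is now a bundle on $\PP^1$ with a full flag at each $z_a$. The line bundle $\lambda(s_i,F_i)$ is the $n_i$-th power of the basic determinant bundle, twisted by a Borel--Weil line bundle at each $z_a$. The weight of the latter has one entry for each letter of $w_a$ other than $i$, namely the number of letters $i$ that follow it. So the sections of $\Theta$ are conformal blocks of $sl_{N_1}\times sl_{N_2}\times sl_{N_3}$ at the levels $n_1,n_2,n_3$, \cite{P}. These are the levels predicted in \cite{GGP2}.

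A correlation function is an integral, over the space of instantons, of the pulled-back cohomology classes against a correlation function of the fermions; cf.\ \cite{KS}. A highest weight vector in Bott's theorem is represented by a $\delta$-function on a Schubert cell, so the integral becomes a finite sum. Indeed, if $\pi_*F_1$ is trivial, then a subbundle $S\subset F_1$ of class $s_2$ is a map $\PP^1\to X_1$ of degree $-d_2$ that sends each $z_a$ to a Schubert cell. The cell is labeled by the word $w_a$ with the letters $1$ deleted, and $M_1$ is the corresponding Gromov--Witten number. The $\delta$-functions contribute the inverse Jacobian $\theta(S,Q)^{-1}$, and the two sets of fermions contribute $\theta(S,F_2)$ and $\theta(F_0,Q)$. The fermions in $\det\cS$ contribute a factor that is the same for all $S$, and we have dropped it. The result is $Z_1$.

In these terms, Corollary~\ref{nonzero}(ii) says that the field attached to any word has a nonzero two-point function with the field attached to the reversed word. The fields of the three models therefore match, and the instantons remove none of them.

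\begin{rem}
Let $m=n_2n_3$, $d_1=n_1$, $d_2=d_3=0$, and let each $w_a$ be the increasing word with the adjacent letters $2,3$ transposed. Then $M_1$ is the degree of the Grassmannian $X_1$, while $M_2=M_3=1$; the theorem collapses the sum $Z_1$ to a single term, in the spirit of \cite{B1}. In general none of the sums is a single term. For instance, if $n_i=2$, $d_i=0$, $m=4$ and all $w_a=123123$, then each of the three sums runs over the two lines that meet four lines in $\PP^3$.
\end{rem}

\begin{rem}
On a curve of genus $g$, the first term of (\ref{chi}) is multiplied by $1-g$. Conditions (\ref{balance}) then imply $\sum_aR(w_a)=1-g$, where
\[
R=\frac{\inv_{12}}{n_1n_2}+\frac{\inv_{23}}{n_2n_3}-\frac{\inv_{13}}{n_1n_3}.
\]
The number $R(w)$ is the proportion of the triples of letters $1,2,3$ in $w$ that occur in an odd order. So there are no solutions if $g>1$, and for $g=1$ only rotations of the increasing word can be inserted. This is why we have concentrated on $g=0$.
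\end{rem}

\section{A residue theorem on the stack of sheaves}

\subsection{The statement}
In this section $C$ has any genus $g$. Let $F,F'$ be vector bundles on $\cC$, and let $s$ be a class of rank $n>0$. We assume that
\begin{equation}\label{num}
\chi(s,[F]-s)=\chi([F']-s,s)=\chi([F']-s,[F]-s)=0.
\end{equation}
It follows that
\begin{equation}\label{num2}
\chi(s,F)=\chi(F',s)=\chi(F',F)=\chi(s,s).
\end{equation}
Let $\Sigma^+$ be the set of subsheaves $S\subset F$ of class $s$. Let $\Sigma^-$ be the set of quotients $S=F'/R$ of class $s$. On $\Coh_s$ we have the line bundle
\[
\cL=\lambda(S,F)\,\lambda(F',S)\,\lambda(S,S)^{-1}.
\]

\begin{thm}\label{residue}
Suppose that $\Hom(S,F/S)=0$ for all $S\in\Sigma^+$ and $\Hom(R,S)=0$ for all $S=F'/R\in\Sigma^-$. Then for every $\sigma\in H^0(\Coh_s,\cL)$ we have, in the line $\lambda(F',F)$,
\begin{equation}\label{res}
\sum_{S\in\Sigma^+}\sigma(S)\,\frac{\theta(F',F/S)}{\theta(S,F/S)}
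=\pm\sum_{S=F'/R\in\Sigma^-}\sigma(S)\,\frac{\theta(R,F)}{\theta(R,S)}.
\end{equation}
\end{thm}

The assumptions say that the two Quot schemes are finite and reduced. Formula (\ref{res}) has an elementary model, in which $F,F'$ are replaced by the zero schemes of two polynomials $f,f'$ on the line. If $S$ has length 1, it is Cauchy's theorem for the form $\sigma\,dz/ff'$. For $S$ of any length it is a form of the exchange lemma for Sylvester's sums, \cite{KSV}.

The proof occupies the rest of the paper. We construct a scheme $Y$ that contains one open $GL(r)$-orbit for each element of $\Sigma^+\sqcup\Sigma^-$. We then find a relation among these orbits in the compactly supported cohomology of $Y$, and pair it with a Borel--Moore class made out of $\sigma$.

\subsection{The scheme $Y$}
Let $\cG_0$ be a direct sum of line bundles on $\cC$ in which every type occurs at every $p_a$. It is a generating sheaf in the sense of \cite{OS}; in particular, $\chi(\cG_0,T)>0$ for each torsion sheaf $T\neq0$. Fix a line bundle $\cO(1)$ of degree 1 on $C$, and put $\cG=\cG_0\otimes\pi^*\cO(-\nu)$ and $r=\chi(\cG,s)$.

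\begin{lem}\label{large}
The following holds if $\nu$ is large.

(a) Each $S\in\Sigma^+\sqcup\Sigma^-$ is generated by $\Hom(\cG,S)$, and $\dim\Hom(\cG,S)=r$.

(b) Let $S$ be any sheaf of class $s$ and $\Phi:S\to F$ a morphism. If $\dim\Hom(\cG,\Phi(S))\geq r$, then $\Phi$ is injective.
\end{lem}

{\em Proof.} Part (a) is Serre's theorem. For (b), let $\varrho=\rk\cG_0$, so that $r=n\varrho\nu+\text{const}$. There is a constant $c$ such that $h^0(E(\nu))\leq\nu\rk E+c$ for all $\nu\geq0$ and all subsheaves $E$ of the fixed bundle $\pi_*(\cG_0^*\otimes F)$. Apply this to $E=\pi_*(\cG_0^*\otimes\Phi(S))$. For large $\nu$ we see that $\rk\Phi(S)=n$, so $\ker\Phi$ is a torsion sheaf.

If $H^1(E(\nu))\neq0$, there is a nonzero map $E(\nu)\to\omega_C$. Applying the estimate to its kernel, we obtain $h^0(E(\nu))\leq(n\varrho-1)\nu+c+g<r$, contrary to the assumption. Hence $H^1(E(\nu))=0$, and $r\leq h^0(E(\nu))=r-\chi(\cG,\ker\Phi)$. This forces $\ker\Phi=0$. $\Box$

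Fix such a $\nu$, and let $V=\CC^r$. Let $\bar Y$ be the scheme that classifies sheaves $S$ of class $s$ with morphisms
\[
u:V\otimes\cG\to S,\qquad P:F'\to S,\qquad\Phi:S\to F,
\]
such that $(u,P):V\otimes\cG\oplus F'\to S$ is surjective and $\Phi P=0$. The map $\Phi$ is determined by $\varphi=\Phi u$. So $\bar Y$ is a closed subscheme of
\[
\Quot(V\otimes\cG\oplus F';s)\times\Hom(V\otimes\cG,F),
\]
and the first factor is projective, \cite{OS}. We shall also regard $u$ as a linear map $V\to\Hom(\cG,S)$. Let $Y\subset\bar Y$ be the open subscheme where this linear map is injective.

Let $Y^+\subset Y$ be the open subscheme where $\Phi$ is injective, and $Y^-\subset Y$ the one where $P$ is surjective. The equation $\Phi P=0$ gives $P=0$ on $Y^+$ and $\Phi=0$ on $Y^-$, scheme-theoretically. Since the two Quot schemes are reduced, Lemma~\ref{large}(a) gives isomorphisms of schemes
\[
Y^\pm=\bigsqcup_{S\in\Sigma^\pm}O_S,\qquad O_S=\Iso(V,\Hom(\cG,S))\simeq GL(r).
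\]

\subsection{A relation in cohomology with compact supports}
Let $\cH$ be the cone of positive definite Hermitian forms on $V$. Let $\beta$ generate $H^{r^2}_c(\cH,\CC)$; it can be represented by a differential form supported near any given point. A Hermitian metric $a$ on $\Hom(\cG,S)$ defines a proper fibration $O_S\to\cH$, $u\mapsto u^*a$, with fiber $U(r)$. The pull-back of $\beta$ is a class
\[
\kappa_S\in H_c^{r^2}(O_S,\CC),
\]
which does not depend on $a$. Since $O_S$ is open in $Y$, we can extend $\kappa_S$ by zero.

\begin{lem}\label{relation}
In $H^{r^2}_c(Y,\CC)$ we have $\sum_{S\in\Sigma^+}\kappa_S=\sum_{S\in\Sigma^-}\kappa_S$.
\end{lem}

{\em Proof.} Let $\cG'$ be a further twist of $\cG$, and put $W=\Hom(\cG',\cG)$, $W'=\Hom(\cG',F')$. Choose $\cG'$ so negative that $W$ generates $\cG$ and the following holds at all points of $\Quot(V\otimes\cG\oplus F';s)$: the group $\Ext^1(\cG',S)$ vanishes, $\Hom(\cG',S)$ generates $S$, and the map
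\[
q:V\otimes W\oplus W'\to\Hom(\cG',S)
\]
is surjective. Choose Hermitian metrics on $V$, $W$, $W'$, $\Hom(\cG,F)$, and an orthonormal basis $\{e_k\}$ of $W$. Let $p$ be the orthogonal projector onto $(\ker q)^\perp$. To a point of $\bar Y$ attach the Hermitian form
\[
\mu(v)=\sum_k|p(v\otimes e_k)|^2+|\varphi(v)|^2,\qquad v\in V.
\]
The map $\mu$ is continuous. It is proper on $\bar Y$, because the Quot scheme is compact and $|\varphi|^2\leq\tr\mu$. We have $\mu(v)=0$ if and only if $u(v)=0$. Thus $Y=\mu^{-1}(\cH)$, the map $\mu:Y\to\cH$ is proper, and there is a class $\mu^*\beta\in H_c^{r^2}(Y,\CC)$. We compute it twice.

{\bf A.} Choose $\beta$ supported where $\mu\geq(\dim W+1)|\cdot|^2$. The first term of $\mu(v)$ is at most $\dim W\,|v|^2$, so $\varphi$ is injective on $V$ over the support of $\beta$. By Lemma~\ref{large}(b), $\mu^*\beta$ is supported in $Y^+$. On $O_S$ we have $\mu=u^*a+b(u)$. Here the metric $a$ is induced by $\Hom(\cG,S)\subset\Hom(\cG,F)$, and $0\leq b(u)\leq\dim W\,|\cdot|^2$. The homotopy $u^*a+tb(u)$, $0\leq t\leq1$, is proper over the support of $\beta$. Hence $\mu^*\beta=\sum_{\Sigma^+}\kappa_S$.

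{\bf B.} Now choose $\beta$ supported where $\tr\mu<\delta$, with $\delta<1$ small. There the diagonal block of $p$ on $V\otimes W$ has trace less than 1, so the block on $W'$ has trace greater than $\rk p-1$. As $p$ has norm 1, its restriction to $W'$ has rank $\rk p$. So $q|_{W'}$ is surjective, and therefore $P$ is surjective. Thus $\mu^*\beta$ is supported in $Y^-$.

Fix $S\in\Sigma^-$ and a metric on $\Hom(\cG',S)$. Write $q=q_u$; this makes sense for every linear map $u:V\to\Hom(\cG,S)$, and $q_0$ is surjective. From $p=q^*(qq^*)^{-1}q$ and $\varphi=0$ we find $\mu=u^*a_u$, where $a_u$ is the metric on $\Hom(\cG,S)$ given by
\[
a_u(h)=\sum_k\big\langle(q_uq_u^*)^{-1}(h\circ e_k),\,h\circ e_k\big\rangle .
\]
There are constants $c,c'>0$ such that $c(1+|u|^2)^{-1}a_0\leq a_u\leq c'a_0$. It follows that for small $\delta$ the homotopy $u^*a_{tu}$, $0\leq t\leq1$, is proper over the support of $\beta$. Hence $\mu^*\beta=\sum_{\Sigma^-}\kappa_S$. $\Box$

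\subsection{A volume form}
We first present $Y$ as the zero locus of a section of a vector bundle. Choose a resolution by vector bundles
\[
0\to B_1\to B_0\to V\otimes\cG\oplus F'\to0,
\]
which is the direct sum of a resolution of $V\otimes\cG$ and a resolution $B'_\bullet$ of $F'$. Take $B_0$ so negative that $\Ext^1(B_0,F)=0$ and $\Ext^1(B_0,S)=0$ at all points of $\bar Y$. Since $\Ext^2=0$, the same vanishing holds for every subsheaf of $B_0$.

Let $A_0\subset\Quot(B_0;s)$ be the open subscheme of sequences $0\to K\to B_0\to S\to0$ with $\Ext^1(B_0,S)=0$. It is smooth, and $\Hom(B_1,S)$ and $\Hom(K,F)$ are vector bundles on it. Put
\[
D^0=\Hom(F',F),\qquad D^1=\Ext^1(F',F),\qquad e=\dim D^1.
\]
Choose a projection of $\Hom(B'_0,F)$ onto its subspace $D^0$. It splits the complex $\RHom(F',F)$ as $D^0\oplus D^1[-1]$.

On $A_0\times\Hom(B_0,F)$ consider the vector bundle
\[
\cV=\Hom(B_1,S)\oplus\Hom(K,F)\oplus D^0
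\]
and its section $\zeta$ with the following three components: the restriction of $B_0\to S$ to $B_1$; the restriction of $\psi\in\Hom(B_0,F)$ to $K$; and the projection of $\psi|_{B_0'}$ to $D^0$. The first two components vanish when the maps $(u,P)$ and $\Phi$ exist, and then the third equals $\Phi P$. So the zero scheme of $\zeta$ is $\bar Y$. Let $A$ be the complement of $\bar Y\setminus Y$ in $A_0\times\Hom(B_0,F)$.

Let $\bY$ be the derived zero locus of $\zeta$ in $A$. Its structure sheaf is the Koszul complex $\cK=\Lambda^\bullet\cV^*$, and its canonical bundle is $K_\bY=K_A\otimes\det\cV\otimes\cK$. In $K$-theory,
\[
T_A-\cV=\RHom(V\otimes\cG,S)+\RHom(F',S)+\RHom(S,F)-\RHom(S,S)-D^0 .
\]
Taking ranks, with the help of (\ref{num2}), and then determinants, we obtain
\begin{equation}\label{canon}
\dim A-\rk\cV=r^2-e,\qquad K_\bY=\lambda(V\otimes\cG,S)\cdot\cL\cdot\det D^0 .
\end{equation}

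The generators of $\cK$ are null-homotopies of the maps $B_1\to S$ and $K\to F$. Hence $u$, $P$, $\Phi$ are defined as morphisms of perfect complexes on $\cC\times\bY$. They give two classes on $\bY$.

First, the composition $\Phi P$ is an element of
\[
H^0(\bY,\RHom(F',F)\otimes\cO)=D^0\otimes H^0(\bY,\cO)\ \oplus\ D^1\otimes H^{-1}(\bY,\cO).
\]
Let $\epsilon$ be its second component. The product of the $e$ coordinates of $\epsilon$ is a class
\[
\epsilon^{top}\in\det D^1\otimes H^{-e}(\bY,\cO).
\]

Second, the complex $\cN=\Cone(u:V\otimes\cO\to\RHom(\cG,S))$ has rank 0. It has Tor-amplitude $[0,1]$, precisely because $u$ is injective at the points of $Y$. Such a complex has a canonical section $\theta(\cN)$ of $(\det\cN)^{-1}$, also on a derived scheme. Indeed, the stack of perfect complexes of Tor-amplitude $[0,1]$ is smooth, hence underived, and the section is pulled back from it; see \cite{STV} for determinants in this setting. Note that $(\det\cN)^{-r}=\lambda(V\otimes\cG,S)$.

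By (\ref{canon}), the product of these classes with $\sigma$ is an element
\[
\alpha=\sigma(S)\,\theta(\cN)^r\,\epsilon^{top}\in H^{-e}(\bY,K_\bY)\otimes\lambda(F',F).
\]
Trivialize the line $\lambda(F',F)$, and put $k=\rk\cV$. The complex $K_\bY=\mathcal{H}om(\cK,K_A)[k]$ is supported on $Y$. The map $\cO_A\to\cK$ and the inclusion of $K_A[-\dim A]$ in the holomorphic de Rham complex give
\[
H^{-e}(\bY,K_\bY)\to H^{k-e}_Y(A,K_A)\to H_Y^{\dim A+k-e}(A^{an},\CC)=H^{r^2}_c(Y,\CC)^* .
\]
The last equality is Poincar\'e duality combined with (\ref{canon}). So $\alpha$ defines a linear functional $\langle\alpha,\cdot\rangle$ on $H^{r^2}_c(Y,\CC)$.

\subsection{The residues}
Let $O=O_S$ be one of the orbits. Along $O$ the zero scheme of $\zeta$ is smooth of dimension $r^2$. So $d\zeta:T_A|_O\to\cV|_O$ has kernel $T_O$, and its cokernel $\Ob$ is a vector bundle of rank $e$. Near $O$ the cohomology sheaves of $\cK$ form the exterior algebra $\Lambda^\bullet\Ob^*$. In particular, $\alpha$ restricts to a section of
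\[
\det\Ob^*\otimes K_A\otimes\det\cV|_O=K_O,
\]
that is, to a holomorphic form $\eta_S$ of top degree on $O$. Locally $\zeta$ consists of $\dim A-r^2$ coordinate functions and $e$ zeros. Cauchy's formula in these coordinates gives
\begin{equation}\label{cauchy}
\langle\alpha,\kappa_S\rangle=\gamma\int_O\eta_S\wedge\kappa_S,
\end{equation}
with a constant $\gamma\neq0$ that depends only on $\dim A$, $k$ and $r$.

Let $\eta^0=\det(u)^{-r}\bigwedge du_{jk}$ be the invariant volume form on $O$. It does not depend on the bases used to write $u$ as a matrix.

\begin{lem}\label{local}
We have
\[
\eta_S=\pm\,\sigma(S)\frac{\theta(F',F/S)}{\theta(S,F/S)}\,\eta^0\quad(S\in\Sigma^+),\qquad
\eta_S=\pm\,\sigma(S)\frac{\theta(R,F)}{\theta(R,S)}\,\eta^0\quad(S\in\Sigma^-).
\]
In each of the two cases the sign does not depend on $S$.
\end{lem}

{\em Proof.} Fix a point of $O$, and let $\TT=[T_A\to\cV]$ be the tangent complex there. Before the third component of $\zeta$ is imposed, the tangent complex is the cone $\TT'$ of the map
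\[
\RHom(S,S)\to\RHom(V\otimes\cG,S)\oplus\RHom(F',S)\oplus\RHom(S,F),
\]
$h\mapsto(hu,hP,-\Phi h)$. The derivative of $\Phi P$ is the map
\[
\TT'\to\RHom(F',F)=D^0\oplus D^1[-1],\qquad(\dot u,\dot P,\dot\Phi)\mapsto\Phi\dot P+\dot\Phi P.
\]
The complex $\TT$ is the fiber of its first component. Its second component induces a map $\Ob=H^1(\TT)\to D^1$, and this map is the value of $\epsilon\in D^1\otimes\Ob^*$. The value of $\epsilon^{top}$ is the determinant of this map.

Let $S\in\Sigma^+$. Since $P=0$, we have $\TT=\TT_1\oplus\TT_2$, where
\begin{align*}
\TT_1&=\Cone\big(\RHom(S,S)\to\RHom(V\otimes\cG,S)\oplus\RHom(S,F)\big),\\
\TT_2&=\Cone\big(\RHom(F',S)\xrightarrow{\ \Phi\ }D^0\big)[-1].
\end{align*}
The complex $\TT_1$ is an extension of the acyclic complex $\RHom(S,F/S)$ by $\Hom(V,\Hom(\cG,S))=T_O$. Therefore
\[
(\det\TT_1)^{-1}=K_O\otimes\lambda(S,F/S),
\]
and the passage to cohomology divides by the canonical trivialization $\theta(S,F/S)$. The complex $\cN$ is acyclic on $O$, and $\theta(\cN)=\det(u)^{-1}$. So the section $\theta(\cN)^r$ of $\lambda(V\otimes\cG,S)=K_O$ is $\eta^0$.

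The map $\Hom(F',S)\to D^0$ is injective, so $\TT_2=\Ob[-1]$. The complex $[\Ob\to D^1]$, placed in degrees $0,1$, is the cone of $\RHom(F',S)\to\RHom(F',F)$. That cone is $\RHom(F',F/S)$. Hence the value of $\epsilon^{top}$ is $\theta(F',F/S)$. The product of these factors with $\sigma(S)$ gives the first formula.

Let $S=F'/R\in\Sigma^-$. Now $\Phi=0$, and the roles of $\RHom(F',S)$ and $\RHom(S,F)$ are interchanged. The complex $\TT_1$ is an extension of the acyclic complex $\RHom(R,S)$ by $T_O$. The complex $[\Ob\to D^1]$ is the cone of $\RHom(S,F)\to\RHom(F',F)$, which is $\RHom(R,F)$. This gives the second formula.

The signs come from reordering graded determinant lines. The ranks of all the complexes involved are the same for all $S\in\Sigma^+$, and likewise for all $S\in\Sigma^-$. $\Box$

\bigskip

{\em Proof of Theorem~\ref{residue}.} The form $\eta^0$ is closed. Integrating along the fibers of $O_S\to\cH$, we see that $\int_{O_S}\eta^0\wedge\kappa_S$ is a fixed multiple of $\int_{U(r)}\eta^0\neq0$. It is thus one and the same nonzero number for all $S\in\Sigma^+\sqcup\Sigma^-$. Apply the functional $\langle\alpha,\cdot\rangle$ to the relation of Lemma~\ref{relation}. By (\ref{cauchy}) and Lemma~\ref{local}, the result is (\ref{res}) multiplied by a nonzero constant. $\Box$

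This also completes the proofs of Theorem~\ref{main} and Proposition~\ref{vanishing}.

\end{document}
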